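\documentclass[english,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cyc}{\sum_{\mathrm{c}}}

\begin{document}
\title{Complete positivity, positivity and P-divisibility in a three-level open quantum system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a three-level system obeying a time-local master equation in secular Redfield form, with arbitrary time-dependent rates and frequencies. We give closed-form necessary and sufficient conditions for the dynamical map to be positive, 2-positive or P-divisible. No symmetry between the levels is assumed. Each criterion is a finite list of sign conditions on explicit expressions. The main tool is a new copositivity test for ternary cubic forms, written in terms of their Aronhold invariants. The results apply to every diagonal unitary covariant qutrit map and settle the positivity problem for generalized Choi maps on $3\times3$ matrices. Several examples are solved exactly.
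\end{abstract}

\section{Introduction}
Relaxation in an open quantum system is often described by a master equation whose rates are fitted to data. These rates cannot be chosen freely. The dynamical map must be positive (P) to preserve states, and completely positive (CP) to do so in the presence of any ancilla. The intermediate property of 2-positivity (2P) corresponds to a qubit ancilla. For a two-level system, Th\'eret and Sugny~\cite{TS} obtained necessary and sufficient conditions for CP and P in terms of the time-dependent rates. Related qubit criteria, including those for P-divisibility, are given in~\cite{Hall,FGL,TLS}.

Beyond two levels, CP is well understood~\cite{SS,SN}, but P is not. The relevant maps are those commuting with diagonal unitary conjugations. Their positivity is equivalent to a property called pairwise copositivity~\cite{GNP}, which is still an inequality over all pairs of vectors. For three levels, this class contains the Choi map and its circulant extensions, for which explicit criteria are known~\cite{CKL,HK}. Recent exact results also rely on a symmetry between the levels~\cite{Pod,Rut,CM}. The closest work is that of Bera, Scala, Sarbicki and Chru\'sci\'nski~\cite{BSSC}. They treat maps with equal real coherence factors and a doubly stochastic population matrix, under an additional Hessian condition, and leave the remaining cases open (see also~\cite{SBSC}).

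In this paper, we solve the three-level problem for all values of the parameters. As in~\cite{BSSC}, positivity is first reduced to the nonnegativity of a cubic form on $\R_+^3$, that is, to its copositivity. We show that 2P and P-divisibility reduce to the same question. Copositivity of a given cubic can be decided by solving a quartic and several quadratic equations for its critical points~\cite{QSZ}, or by following a path to a discriminant~\cite{FFT}. Our main technical result replaces these procedures by sign conditions on the coefficients, with no equation to solve. It is an analogue for ternary cubics of the Cottle--Habetler--Lemke theorem for quadratic forms~\cite{CHL}.

Section~\ref{s2} introduces the model and Sec.~\ref{s3} recalls the conditions for CP. The criteria for P and 2P are established in Sec.~\ref{s4}, and the criterion for P-divisibility in Sec.~\ref{s5}. Section~\ref{s6} contains the examples and Sec.~\ref{s7} concludes. The longer proofs are collected in Appendices~\ref{aA}, \ref{aB} and~\ref{aC}.

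\section{The model system}\label{s2}
The density matrix satisfies $\dot\rho=\mathcal L_t(\rho)$, with
\begin{equation}\label{me}
\dot\rho_{ii}=\sum_{j\neq i}(\gamma_{ij}\rho_{jj}-\gamma_{ji}\rho_{ii}),\qquad
\dot\rho_{ij}=(\mathrm i\omega_{ij}-\Gamma_{ij})\rho_{ij}\quad(i\neq j).
\end{equation}
Here $\gamma_{ij}$ is the rate from level $j$ to level $i$, $\Gamma_{ij}=\Gamma_{ji}$ is a dephasing rate and $\omega_{ij}=-\omega_{ji}$ is a frequency. All are real continuous functions of time, of any sign.

Throughout, $(i,j,k)$ denotes a cyclic permutation of $(1,2,3)$, and $\cyc$ is the sum over the three such permutations. We set
$$
\lambda_i=\gamma_{ji}+\gamma_{ki},\qquad g_k=\Gamma_{ij}-\tfrac12(\lambda_i+\lambda_j),\qquad \Omega=\omega_{12}+\omega_{23}+\omega_{31}.
$$
The $g_k$ are the pure dephasing rates. The quantity $\Omega$ vanishes when the frequencies are differences of energies. A tilde denotes the integral from $0$ to $t$.

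Let $A(t)$ be the $3\times3$ propagator of the population equations, and let $c_{ij}=e^{\mathrm i\tilde\omega_{ij}-\tilde\Gamma_{ij}}$. The dynamical map is
\begin{equation}\label{map}
\Phi_t(\rho)_{ii}=\sum_{l}A_{il}\rho_{ll},\qquad \Phi_t(\rho)_{ij}=c_{ij}\rho_{ij}\quad(i\ne j).
\end{equation}
The phases will only enter through
$$
\chi=\Re(c_{12}c_{23}c_{31})=e^{-\tilde\Gamma_{12}-\tilde\Gamma_{23}-\tilde\Gamma_{31}}\cos\tilde\Omega .
$$
The results of Secs.~\ref{s3} and~\ref{s4} use only that $A$ is real and that $c_{ji}=\bar c_{ij}$. They therefore hold for all Hermiticity-preserving diagonal unitary covariant maps on $M_3(\mathbb C)$.

\section{Complete positivity of the dynamical map}\label{s3}
Let $B$ be the Hermitian matrix with entries $B_{ii}=A_{ii}$ and $B_{ij}=c_{ij}$. Its principal minors of orders two and three are
$$
M_k=A_{ii}A_{jj}-|c_{ij}|^2,\qquad \det B=A_{11}A_{22}A_{33}-\cyc A_{kk}|c_{ij}|^2+2\chi .
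$$
If vectors of $\mathbb C^3\otimes\mathbb C^3$ are identified with matrices $Z$, the Choi matrix of $\Phi_t$ defines the Hermitian form
\begin{equation}\label{choi}
\mathcal Q(Z)=\sum_{l\neq n}A_{ln}|Z_{ln}|^2+z^\dagger Bz,\qquad z=(Z_{11},Z_{22},Z_{33})^{\mathsf T}.
\end{equation}
The map is CP if and only if $\mathcal Q\geq0$. It is 2P if and only if $\mathcal Q\ge0$ on the matrices of rank at most two~\cite{Choi,SSZ}. Writing $A\geq0$ for entrywise nonnegativity, we recover the known criterion~\cite{SN}
$$
\textrm{(CP)}:\qquad A\geq0,\qquad M_1,M_2,M_3\geq0,\qquad \det B\geq0 .
$$

\section{Positivity of the dynamical map}\label{s4}
We begin with the test for cubic forms. Consider a real cubic
$$
f(x)=\cyc\big(a_ix_i^3+a_{ij}x_i^2x_j+a_{ji}x_j^2x_i\big)+m\,x_1x_2x_3 .
$$
Let $\sigma_1,\sigma_2,\sigma_3$ be the elementary symmetric functions of the three products $a_{ik}a_{jk}$, and let $q=a_{12}a_{23}a_{31}+a_{21}a_{32}a_{13}$. The Aronhold invariants~\cite{Salmon,ART} are
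\begin{align}
S(f)={}&(m^2-4\sigma_1)^2-48\sigma_2+24m\Big(q-9a_1a_2a_3+\cyc a_ia_{jk}a_{kj}\Big)\nonumber\\
&-48\cyc a_i\big(a_{ki}a_{jk}^2+a_{ji}a_{kj}^2-3a_ja_{ki}a_{kj}\big),\label{S}\\
T(f)={}&\frac18\,\frac{d}{d\tau}S(f+\tau H_f)\Big|_{\tau=0},\label{T}
\end{align}
where $H_f$ is the determinant of the Hessian matrix of $f$. Under a linear change of variables $V$, they are multiplied by $(\det V)^4$ and $(\det V)^6$ respectively. The discriminant $\Delta=S^3-T^2$ is nonzero exactly when the complex curve $f=0$ is smooth.

When $\Delta>0$, we have $S>0$ and we introduce
$$
\Theta=S^{3/2}-T,\qquad \theta_i=\frac{\partial\Theta}{\partial a_i},\qquad \theta_{ij}=3\frac{\partial\Theta}{\partial a_{ij}},\qquad \theta_{ji}=3\frac{\partial\Theta}{\partial a_{ji}},
$$
$$
\delta_k=27\theta_i^2\theta_j^2+4\theta_i\theta_{ji}^3+4\theta_j\theta_{ij}^3-18\theta_i\theta_j\theta_{ij}\theta_{ji}-\theta_{ij}^2\theta_{ji}^2 .
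$$

\begin{definition}
A cubic $f$ with $\Delta(f)\neq0$ has a \emph{hole} if
$$
\textrm{(H)}:\qquad
\begin{cases}
\Delta>0,\quad \theta_1,\theta_2,\theta_3>0,\\
\min(\theta_{ij},\theta_{ji})\geq0\ \text{ or }\ \delta_k>0,\quad\text{for each }(i,j,k).
\end{cases}
$$
A cubic with $\Delta(f)=0$ has a hole if $f_\varepsilon=f+\varepsilon(x_1^3+x_2^3+x_3^3)$ satisfies \textrm{(H)} for all sufficiently small $\varepsilon>0$.
\end{definition}

The singular case is also a finite test. Each quantity in (H) has the form $\alpha+\beta\sqrt S$, where $\alpha$, $\beta$ and $S$ are polynomials in $\varepsilon$. Its sign for small $\varepsilon$ follows from the lowest nonzero coefficients of $\alpha$, $\beta$ and $\alpha^2-\beta^2S$.

\begin{theorem}\label{th1}
Let $f$ be a real ternary cubic which is nonnegative on the boundary of $\R_+^3$. Then $f$ is nonnegative on $\R^3_+$ if and only if it has no hole.
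\end{theorem}

The proof is given in Appendix~\ref{aA}. Its idea is that a negative region must be the inside of an oval of the curve $f=0$. The sign of $\Delta$ says whether there is an oval, and the derivatives of $\Theta$ say whether it lies in the orthant.

We now return to the dynamics. With $L_i=\sum_lA_{il}x_l$, we define
\begin{equation}\label{f1}
f_{\rm P}(x)=L_1L_2L_3-\cyc|c_{ij}|^2x_ix_jL_k+2\chi\,x_1x_2x_3 .
\end{equation}

\begin{theorem}\label{th2}
The map $\Phi_t$ is positive if and only if
\begin{align}
&A\geq0,\label{P1}\\
\textrm{(P)}:\qquad&|c_{ij}|\leq\sqrt{A_{ii}A_{jj}}+\sqrt{A_{ij}A_{ji}}\quad\text{for each pair of levels},\label{P2}\\
&f_{\rm P}\text{ has no hole}.\label{P3}
\end{align}
\end{theorem}
\begin{proof}
It suffices to consider pure states $|\psi\rangle\langle\psi|$. Put $x_l=|\psi_l|^2$. The principal minors of $\Phi_t(|\psi\rangle\langle\psi|)$ are $L_i$, $L_iL_j-|c_{ij}|^2x_ix_j$ and $f_{\rm P}(x)$.

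The minors of order one are nonnegative on $\R_+^3$ if and only if \eqref{P1} holds. In that case $L_iL_j-|c_{ij}|^2x_ix_j$ is nondecreasing in $x_k$. At $x_k=0$ it equals
$$
A_{ii}A_{ji}x_i^2+A_{ij}A_{jj}x_j^2+(A_{ii}A_{jj}+A_{ij}A_{ji}-|c_{ij}|^2)x_ix_j ,
$$
which is nonnegative for all $x_i,x_j\geq0$ if and only if \eqref{P2} holds.

On the face $x_k=0$, the cubic $f_{\rm P}$ is the product of this minor and $L_k$. Conditions \eqref{P1} and \eqref{P2} thus make $f_{\rm P}$ nonnegative on the boundary of $\R_+^3$, and Theorem~\ref{th1} completes the proof.
\end{proof}

For two levels, \eqref{P1} and \eqref{P2} are the positivity conditions of~\cite{TS} in other variables. Condition~\eqref{P3} is the constraint that couples the three levels. It cannot be dropped: for $A=I$, $c_{23}=c_{31}=1$ and $0<c_{12}<1$, the first two conditions hold while $f_{\rm P}=-(1-c_{12})^2x_1x_2x_3$.

We turn to 2-positivity. For $A\geq0$, let $\pi_i=A_{ij}A_{ik}$. We set $\ell_i=A_{ik}x_j+A_{ij}x_k$ if $\pi_i>0$, and $\ell_i=x_j+x_k$ otherwise. We also set $r_k=\sqrt{A_{ij}A_{ji}}$ if $\pi_i\pi_j>0$, and $r_k=0$ otherwise. The relevant cubic is
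$$
f_{\rm 2P}(x)=\det B\;\ell_1\ell_2\ell_3+\cyc\big(M_i\pi_ix_i\ell_j\ell_k+A_{kk}\pi_i\pi_jx_ix_j\ell_k\big)+\pi_1\pi_2\pi_3\,x_1x_2x_3 .
$$

\begin{theorem}\label{th3}
The map $\Phi_t$ is 2-positive if and only if
\begin{align}
&A\geq0,\qquad M_1,M_2,M_3\geq0,\label{Q1}\\
\textrm{(2P)}:\qquad&\det B+2r_k\sqrt{M_iM_j}+A_{kk}r_k^2\geq0\quad\text{for each }(i,j,k),\label{Q2}\\
&f_{\rm 2P}\text{ has no hole}.\label{Q3}
\end{align}
\end{theorem}

This is proved in Appendix~\ref{aB}. Since 3-positivity is CP for a qutrit, all degrees of positivity of the dynamics~\eqref{me} are now characterized.

\section{P-divisible systems}\label{s5}
The conditions above involve the propagator $A(t)$, and it is useful to have conditions on the instantaneous rates. We do not extend the quasi-Markovian condition of~\cite{TS}, because it does not guarantee positivity when $\gamma_+$ changes sign. In the notation of that paper, the rates $\gamma_+=\sin t$, $\gamma_-=\sin^2t$ and $\Gamma=\gamma_+/2$ satisfy this condition. They nevertheless give $\tilde\gamma_+(2\pi)=0$ and $s(2\pi)>0$, which violates $|s|\le1-e^{-\tilde\gamma_+}$.

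We characterize instead P-divisibility, that is, the positivity of $\Phi_t\Phi_{t'}^{-1}$ for all $t\geq t'\geq0$. For constant rates, it is equivalent to the positivity of the semigroup. We define
$$
J_i=\gamma_{ij}x_j+\gamma_{ik}x_k,\qquad s_k=\sqrt{\gamma_{ij}\gamma_{ji}},\qquad \kappa=\cyc(2g_ig_j-g_k^2)-\Omega^2,
$$
\begin{equation}\label{fD}
f_{\rm D}(x)=\cyc\big(x_iJ_jJ_k+2g_ix_jx_kJ_i\big)+\kappa\,x_1x_2x_3 .
\end{equation}

\begin{theorem}\label{th4}
The dynamics \eqref{me} is P-divisible if and only if, at every time,
$$
\textrm{(PD)}:\qquad \text{all six rates }\gamma_{ln}\geq0,\qquad g_k+s_k\geq0\ \ (k=1,2,3),\qquad f_{\rm D}\text{ has no hole}.
$$
\end{theorem}

The proof is in Appendix~\ref{aC}. Theorem~\ref{th4} is the three-level counterpart of the qubit criteria of~\cite{FGL,TLS}.

\section{Examples}\label{s6}
\subsection*{Unital maps and generalized Choi maps}
Generalized Choi maps $\Phi_W$ correspond to $A=W-I$ and $c_{ij}=-1$. Theorem~\ref{th2} decides their positivity for every real matrix $W$. In the doubly stochastic case considered in~\cite{BSSC}, condition~\eqref{P3} becomes very simple.

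\begin{proposition}\label{pr1}
Assume that all row and column sums of $A$ equal $p$, and that $|c_{12}|=|c_{23}|=|c_{31}|=c$. Then the map~\eqref{map} is positive if and only if \eqref{P1} and \eqref{P2} hold and $p^3-3pc^2+2\chi\geq0$.
\end{proposition}
\begin{proof}
At the point $e=(1,1,1)$, the cubic $f_{\rm P}$ and its three partial derivatives all equal $p^3-3pc^2+2\chi$. The conditions are therefore necessary, and $e$ is a critical point of $f_{\rm P}$ on the triangle $x\in\R_+^3$, $x_1+x_2+x_3=3$.

Suppose that the conditions hold and that the minimum of $f_{\rm P}$ on this triangle is negative. It is then reached at an interior point $e+v$. The polynomial $\varphi(\tau)=f_{\rm P}(e+\tau v)$ has degree at most three and satisfies $\varphi'(0)=\varphi'(1)=0$. Hence
$$
\varphi(\tau)=\varphi(0)+\big(\varphi(1)-\varphi(0)\big)(3\tau^2-2\tau^3),
$$
and $\varphi(-1/2)=\varphi(1)$. Since $v_l<2$ for all $l$, the point $e-v/2$ is also an interior minimizer, so $\varphi'(-1/2)=0$. This forces $\varphi(0)=\varphi(1)<0$, a contradiction.
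\end{proof}

A reduction of this kind to the centre and the boundary is known for cyclically symmetric cubics (see~\cite{Ando}). No symmetry is needed here.

If all row and column sums of $W$ equal $w$, then $p^3-3pc^2+2\chi=w^2(w-3)$. The map $\Phi_W$, with $W\ge0$, is thus positive if and only if
$$
W_{ii}\geq1,\qquad \sqrt{(W_{ii}-1)(W_{jj}-1)}+\sqrt{W_{ij}W_{ji}}\geq1,\qquad w\geq3 .
$$
The Hessian condition of~\cite{BSSC} is therefore unnecessary, and all the maps left undecided there are positive.

\subsection*{Detailed balance}
For $\Omega=0$, the generator is of Lindblad form when the transition rates are nonnegative and the numbers $\sqrt{g_k}$ satisfy the triangle inequalities~\cite{SS}. Under detailed balance, P-divisibility is described by a shifted version of these inequalities, proved in Appendix~\ref{aC}.

\begin{proposition}\label{pr2}
Assume that, at a given time, $\Omega=0$, the transition rates are nonnegative, and $\gamma_{ij}n_j=\gamma_{ji}n_i$ for some $n_1,n_2,n_3>0$. Then \textrm{(PD)} holds at this time if and only if, for each $(i,j,k)$,
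$$
g_k+s_k\geq0,\qquad g_k-s_k\leq\big(\sqrt{g_i+s_i}+\sqrt{g_j+s_j}\big)^2 .
$$
\end{proposition}

\subsection*{A pumped cycle}
Finally, we take positive constant rates $\gamma_{21},\gamma_{32},\gamma_{13}$ and no reverse transitions. A single coherence undergoes pure dephasing: $g_1=g>0$, $g_2=g_3=0$ and $\Omega=0$. This semigroup is not CP, since the triangle inequalities fail. We have
$$
f_{\rm D}=\gamma_{21}\gamma_{32}x_1^2x_2+\gamma_{32}\gamma_{13}x_2^2x_3+\gamma_{13}\gamma_{21}x_3^2x_1+2g\gamma_{13}x_3^2x_2-g^2x_1x_2x_3 .
$$
For cubics with $a_1=a_2=a_3=0$, the invariants reduce to~\cite{ART}
$$
S=b_2^2-24b_4,\qquad T=b_2^3-36b_2b_4+216b_6,
$$
with $b_2=m^2-4\sigma_1$, $b_4=2\sigma_2-mq$ and $b_6=q^2-4\sigma_3$. Put $\zeta=\gamma_{21}\gamma_{32}\gamma_{13}/g^3$. Then $m=-g^2$, $\sigma_1=2\zeta g^4$, $\sigma_2=\sigma_3=0$ and $q=\zeta^2g^6$, so that
$$
\Delta=1728\,g^{24}\,\zeta^5(\zeta-1)^2(2-27\zeta).
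$$
For $\zeta>2/27$ and $\zeta\neq1$, we have $\Delta<0$ and there is no hole. By Theorem~\ref{th4} and continuity, the semigroup is positive for all $\zeta\geq2/27$. Below this value it is not, because at $x=(4g^2,\,6g\gamma_{21},\,9\gamma_{21}\gamma_{32})$ one finds $f_{\rm D}=g^2(15\zeta/2-5/9)\,x_1x_2x_3<0$. The exact condition is therefore
$$
27\,\gamma_{21}\gamma_{32}\gamma_{13}\geq2g^3 .
$$
All the $s_k$ vanish in this example, so the inequalities of Proposition~\ref{pr2} fail. Positivity is due to the circulation of population around the three levels, an effect with no two-level analogue.

\section{Conclusion}\label{s7}
We have obtained explicit necessary and sufficient conditions for the positivity, the 2-positivity and the P-divisibility of every three-level dynamics of the form~\eqref{me}. In each case, the criterion consists of elementary inequalities and of one condition on a cubic form, which Theorem~\ref{th1} turns into a list of signs. The conditions for P-divisibility involve only the instantaneous rates. Those for P and 2P require the population propagator, which must in general be obtained by solving the rate equations.

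Non-secular couplings and systems with four or more levels are not covered. An efficient criterion valid in all dimensions is unlikely, since the positivity thresholds of some covariant maps involve the clique number of a graph~\cite{GNP}. For four levels, the cubic curve becomes a quartic surface, whose negative regions need not be convex, and a different argument seems necessary.

\appendix
\section{Copositivity of ternary cubics}\label{aA}
We use the Hesse cubics $h_\mu(y)=y_1^3+y_2^3+y_3^3-3\mu y_1y_2y_3$ and the following classical facts (see~\cite[Sec.~6]{BM}).
\begin{itemize}
\item Every smooth real cubic can be written $f(x)=h_\mu(Vx)$, with $V$ real and invertible and $\mu\neq1$ real. Scalar factors are absorbed in $V$, the degree being odd.
\item For $\mu<1$, the real curve in $\R P^2$ is a single non-contractible circle, called the pseudo-line, which meets every line.
\item For $\mu>1$, the real curve consists of a pseudo-line and an oval.
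\end{itemize}

Consider the cubic $\sum_l a_ly_l^3+my_1y_2y_3$ and put $a=a_1a_2a_3$. Its Hessian determinant is $(216a+2m^3)y_1y_2y_3-6m^2\sum_la_ly_l^3$. Equations~\eqref{S} and~\eqref{T} then give
\begin{equation}\label{ST}
S=m^4-216am,\qquad T=m^6+540am^3-5832a^2,\qquad \Delta=-1728a(m^3+27a)^3 .
\end{equation}
In particular, $\Delta>0$ if and only if $\mu>1$. For $\mu>1$, we define
$$
U_\mu=\{y:\ y_1,y_2,y_3>0,\ h_\mu(y)<0\},\qquad U_f=V^{-1}U_\mu .
$$
The open cone $U_\mu$ contains $(1,1,1)$. It is convex, because it is the set where the concave function $(3\mu y_1y_2y_3)^{1/3}$ exceeds the $\ell^3$ norm of $y$. The dual of a cone $U$ is denoted by $U^*=\{u:\ u\cdot x\geq0\text{ for all }x\in U\}$.

\begin{lemma}\label{le1}
Let $f$ be smooth, nonnegative on the boundary of $\R_+^3$ and negative at a point of $\R_+^3$. Then $\Delta(f)>0$ and $U_f\subset\R_+^3$.
\end{lemma}
\begin{proof}
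Let $U$ be the connected component of $\{f<0\}$ containing this point. It does not meet the boundary of $\R_+^3$, so $U\subset\R_+^3$. Its image in $\R P^2$ is a component of the complement of the curve, and the closure of this image misses the line $x_1+x_2+x_3=0$.

Every component of the complement, other than the inside of an oval, has the pseudo-line in its boundary. Hence the curve has an oval and $\Delta>0$. Of the two opposite cones over the inside of the oval, $U$ is the one on which $f<0$. The same argument applied to $h_\mu$ identifies the corresponding cone for $h_\mu$ with $U_\mu$. Thus $U=U_f$.
\end{proof}

For $\Delta(f)>0$, we introduce a cubic in the dual variables,
$$
G_f(u)=\frac{d}{d\tau}\Theta\big(f+\tau(u\cdot x)^3\big)\Big|_{\tau=0}.
$$
Its restriction to $u_k=0$ is $\theta_iu_i^3+\theta_{ij}u_i^2u_j+\theta_{ji}u_iu_j^2+\theta_ju_j^3$, and the discriminant of this binary cubic is $-\delta_k$. It can be positive on the closed quadrant, minus the origin, only if $\theta_i,\theta_j>0$. Assume this. If $\delta_k>0$, there is only one real root $u_i/u_j$, and it is negative. If $\delta_k\leq0$, all the roots are real, and they are all negative exactly when $\theta_{ij},\theta_{ji}\geq0$. We conclude that
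\begin{equation}\label{Heq}
\textrm{(H)}\iff \Delta(f)>0\ \text{ and }\ G_f>0\ \text{ on }\ \partial\R_+^3\setminus\{0\}.
\end{equation}
The next lemma is the key step.

\begin{lemma}\label{le2}
If $\Delta(f)>0$, then $\Delta(G_f)<0$, and $G_f>0$ on $U_f^*\setminus\{0\}$.
\end{lemma}
\begin{proof}
A change of variables multiplies $\Theta$ by $(\det V)^6$, so
$$
G_f(u)=(\det V)^6\,G_{h_\mu}(V^{-\mathsf T}u).
$$
Moreover, $u\in U_f^*$ if and only if $V^{-\mathsf T}u\in U_\mu^*$. We can therefore assume that $f=h_\mu$ with $\mu>1$.

\smallskip\noindent\textbf{Computation of $G_f$.}
The matrix $\mathrm{diag}(1,e^{2\pi\mathrm i/3},e^{4\pi\mathrm i/3})$ has determinant one and fixes $h_\mu$. It multiplies each monomial $y_l^2y_n$, $l\neq n$, by a nontrivial root of unity. The derivatives of $S$ and $T$ along these monomials thus vanish at $h_\mu$. The other derivatives follow from~\eqref{ST} at $a_l=1$ and $m=-3\mu$:
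\begin{align*}
\partial_{a_l}S&=648\mu,&\partial_mS&=-108(\mu^3+2),\\
\partial_{a_l}T&=-2916(5\mu^3+4),&\partial_mT&=-1458\mu^2(\mu^3-10).
\end{align*}
Also $\sqrt S=9R$ with $R=\sqrt{\mu^4+8\mu}$. The coefficient of $y_1y_2y_3$ in $(u\cdot y)^3$ is $6u_1u_2u_3$, so
$$
G_f(u)=2916\,\big[D(u_1^3+u_2^3+u_3^3)-3Nu_1u_2u_3\big]=2916\,D\,h_{1-\eta}(u),
$$
where
$$
D=3\mu R+5\mu^3+4,\qquad N=R(\mu^3+2)-\mu^5+10\mu^2,\qquad \eta=\frac{D-N}{D}.
$$

\smallskip\noindent\textbf{Bounds on $\eta$.}
We have the factorization
$$
D-N=(\mu-1)^2\big[\mu^3+2\mu^2+8\mu+4-R(\mu+2)\big].
$$
Since $\mu^2<R<\mu^2+4/\mu$, the bracket lies between $8\mu-8/\mu>0$ and $8\mu+4$, and $D>8\mu^3+4$. Hence
$$
0<\eta<\frac{(\mu-1)^2(2\mu+1)}{2\mu^3+1}=1-\frac{3\mu^2}{2\mu^3+1}<1-\frac1\mu .
$$
As $1-\eta<1$, we obtain $\Delta(G_f)<0$. The bounds also give $\eta<1$ and $\eta^2<\mu-1$, so that
$$
h_\mu(1+\eta,1,1)=\eta^2(\eta+3)-3(\mu-1)(1+\eta)<0 .
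$$
The point $(1+\eta,1,1)$ and its permutations therefore belong to $U_\mu$.

\smallskip\noindent\textbf{Positivity on $U_\mu^*$.}
Let $u\in U_\mu^*$ be nonzero. Then $u_1+u_2+u_3>0$, because $(1,1,1)$ lies in the open cone $U_\mu$. We write
$$
h_{1-\eta}(u)=(u_1+u_2+u_3)F+3\eta\,u_1u_2u_3,\qquad F=\cyc(u_i^2-u_iu_j)\geq0 .
$$
If $u_1u_2u_3\geq0$, this is positive, since $F$ vanishes only when $u_1=u_2=u_3$.

Otherwise exactly one coordinate is negative, say $u_1=-\alpha<0$ and $u_2,u_3>0$. Put $\beta=(u_2+u_3)/2$. Pairing $u$ with $(1+\eta,1,1)$ gives $2\beta\geq(1+\eta)\alpha$, so
$$
u_1+u_2+u_3=2\beta-\alpha\geq\frac{2\eta\beta}{1+\eta}\geq\eta\beta .
$$
Since $u_2u_3\leq\beta^2$, we also have
$$
F=\alpha^2+2\alpha\beta+4\beta^2-3u_2u_3\geq(\alpha+\beta)^2\geq4\alpha\beta .
$$
It follows that $h_{1-\eta}(u)\geq4\eta\alpha\beta^2-3\eta\alpha\beta^2>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th1}]
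Assume first that $\Delta(f)\neq0$. If $f$ is not copositive, Lemma~\ref{le1} gives $\Delta>0$ and $U_f\subset\R_+^3$, hence $\R_+^3\subset U_f^*$. By Lemma~\ref{le2} and~\eqref{Heq}, condition (H) holds.

Conversely, assume (H). The cubic $G_f$ is nonnegative on the boundary of $\R_+^3$ and has a negative discriminant. By Lemma~\ref{le1}, it is nonnegative on $\R_+^3$. If $f$ were copositive, the open convex cone $U_f$ would be disjoint from $\R_+^3$. A separating hyperplane would then give $u\neq0$ with $u\in\R_+^3$ and $-u\in U_f^*$. Lemma~\ref{le2} would imply $G_f(u)=-G_f(-u)<0$, a contradiction.

Assume now that $\Delta(f)=0$. The polynomial $\varepsilon\mapsto\Delta(f_\varepsilon)$ has leading coefficient $\Delta(h_0)\neq0$. For small $\varepsilon>0$, the cubic $f_\varepsilon$ is thus smooth, and it is nonnegative on the boundary of $\R_+^3$. If $f$ is copositive, so is every $f_\varepsilon$. If it is not, $f_\varepsilon$ is not copositive for any sufficiently small $\varepsilon$. The smooth case gives the result.
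\end{proof}

\section{Conditions for 2-positivity}\label{aB}
We prove Theorem~\ref{th3}. Evaluating~\eqref{choi} on matrix units and on diagonal matrices of rank two shows that~\eqref{Q1} is necessary. We assume it from now on.

We must test $\mathcal Q$ on the matrices $Z$ such that $Zy=0$ for some $y\neq0$. It is enough to take $y$ with no zero coordinate. Indeed, if $Zy=0$ and $y'\to y$, then $Z(I-y'y'^\dagger/\|y'\|^2)$ annihilates $y'$ and tends to $Z$.

Fix such a vector $y$ and the diagonal $z$ of $Z$, and put $x_l=|y_l|^2$. Row $i$ is subject only to $Z_{ij}y_j+Z_{ik}y_k=-z_iy_i$. By the Cauchy--Schwarz inequality, the minimum of $A_{ij}|Z_{ij}|^2+A_{ik}|Z_{ik}|^2$ under this constraint is $d_i|z_i|^2$, where
$$
d_i=\frac{\pi_ix_i}{\ell_i}.
$$
This also holds when $\pi_i=0$, since an entry of zero weight can then absorb the constraint. The map is therefore 2P if and only if $B+\mathrm{diag}(d)$ is positive semidefinite for all $x$ with positive coordinates.

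By~\eqref{Q1}, the principal minors of orders one and two of this matrix are nonnegative. Its determinant is
$$
\det B+\cyc(M_id_i+A_{kk}d_id_j)+d_1d_2d_3=\frac{f_{\rm 2P}(x)}{\ell_1\ell_2\ell_3}.
$$
Hence 2P is equivalent to the copositivity of $f_{\rm 2P}$.

On the open face $x_k=0$, $x_i,x_j>0$, the three forms $\ell_l$ are positive and $d_k=0$. Moreover, $d_i=A_{ij}x_i/x_j$ if $\pi_i>0$ and $d_i=0$ otherwise, and similarly for $d_j$. The infimum of the determinant over this face is thus the left-hand side of~\eqref{Q2}. So \eqref{Q2} says exactly that $f_{\rm 2P}\geq0$ on the boundary of $\R_+^3$, and Theorem~\ref{th1} applies.\qed

\section{Conditions for P-divisibility}\label{aC}
By Kossakowski's theorem and its time-dependent version~\cite{Kos,WBV}, the dynamics is P-divisible if and only if, at every time,
\begin{equation}\label{kos}
\langle\phi|\mathcal L_t(|\psi\rangle\langle\psi|)|\phi\rangle\geq0\quad\text{whenever }\langle\phi|\psi\rangle=0 .
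\end{equation}
Adding $\frac12\{\mathrm{diag}(\lambda),\rho\}$ to $\mathcal L_t(\rho)$ does not change the left-hand side. With $x_l=|\psi_l|^2$, we can thus replace $\mathcal L_t(|\psi\rangle\langle\psi|)$ by the Hermitian matrix $K$ with entries
$$
K_{ii}=J_i,\qquad K_{ij}=b_{ij}\psi_i\bar\psi_j,\qquad b_{ij}=\mathrm i\omega_{ij}-g_k=\bar b_{ji}.
$$

\begin{proof}[Proof of Theorem~\ref{th4}]
We show that \eqref{kos} is equivalent to (PD) at each fixed time. By covariance, we can take $\psi_l=\sqrt{x_l}$ with $x_1+x_2+x_3=1$. Put $E_k=x_iJ_j+x_jJ_i+2g_kx_ix_j$.

Taking basis vectors for $\phi$ and $\psi$ in~\eqref{kos} gives $\gamma_{ln}\geq0$. Taking $x_k=0$ and $\phi=\psi_j|i\rangle-\psi_i|j\rangle$ gives
$$
E_k\big|_{x_k=0}=\gamma_{ji}x_i^2+\gamma_{ij}x_j^2+2g_kx_ix_j\geq0 ,
$$
which holds for all $x_i,x_j\geq0$ exactly when $g_k+s_k\geq0$. Assume these necessary conditions. Since $E_k$ is nondecreasing in $x_k$, it is nonnegative on $\R_+^3$.

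Condition~\eqref{kos} states that the compression of $K$ to the plane $\psi^\perp$ is positive semidefinite. The trace of this compression is
$$
\mathrm{Tr}\,K-\psi^\dagger K\psi=E_1+E_2+E_3\geq0 .
$$
Its determinant is $\psi^\dagger\mathrm{adj}(K)\psi$. Using $\mathrm{adj}(K)_{ij}=K_{ik}K_{kj}-K_{ij}K_{kk}$, this determinant equals
$$
\cyc\big(x_iJ_jJ_k+2g_kx_ix_jJ_k\big)+x_1x_2x_3\cyc\big(2\Re(b_{ik}b_{kj})-|b_{ij}|^2\big).
$$
Since $\Re(b_{ik}b_{kj})=g_ig_j-\omega_{jk}\omega_{ki}$, the last sum is $\kappa$, and the determinant is $f_{\rm D}(x)$. Condition~\eqref{kos} therefore reduces to the copositivity of $f_{\rm D}$. On the face $x_k=0$, we have $f_{\rm D}=J_kE_k\geq0$, so Theorem~\ref{th1} applies.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr2}]
Put $z_l=\bar\phi_l\psi_l$, so that $z_1+z_2+z_3=0$. Since $\Omega=0$, the frequencies are differences of three numbers and drop out of~\eqref{kos}. We obtain
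$$
\langle\phi|K|\phi\rangle=\sum_{l\neq n}\gamma_{ln}|\phi_l|^2|\psi_n|^2-2\cyc g_k\Re(z_i\bar z_j)\ \geq\ 2\cyc\big(s_k|z_iz_j|-g_k\Re(z_i\bar z_j)\big).
$$
Equality holds when $|\psi_l|^2=n_l|\phi_l|^2$ for all $l$, and every $z$ can be obtained in this way. Condition~\eqref{kos} is thus equivalent to the nonnegativity of the last sum for all $z$ with $z_1+z_2+z_3=0$.

Write $g_k^+=g_k+s_k$. For $z_i=\alpha\geq0$, $z_j=\beta\geq0$ and $z_k=-\alpha-\beta$, this sum is
$$
g_j^+\alpha^2+g_i^+\beta^2+(g_i^++g_j^++s_k-g_k)\,\alpha\beta .
$$
Its nonnegativity gives the stated inequalities.

Conversely, assume these inequalities, and label the levels so that $g_3^+$ is the largest of the $g_k^+$. We set
$$
g_1'=g_1^+,\qquad g_2'=g_2^+,\qquad g_3'=\min\Big(g_3^+,\ \big(\sqrt{g_1^+}+\sqrt{g_2^+}\big)^2\Big).
$$
Then $|g_k'-g_k|\leq s_k$, and the numbers $\sqrt{g_k'}$ satisfy the triangle inequalities. There are thus points $\xi_1,\xi_2,\xi_3\in\R^2$ with $\|\xi_i-\xi_j\|^2=g_k'$. The sum is bounded below by
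$$
-\cyc g_k'\Re(z_i\bar z_j)=\|z_1\xi_1+z_2\xi_2+z_3\xi_3\|^2\geq0 ,
$$
which proves~\eqref{kos}.
\end{proof}

\end{document}
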